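\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\def\F{\mathbb{F}_p}
\def\Fx{\mathbb{F}_p^{\times}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\U{\mathbb{U}}
\def\D{\mathbb{D}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\P{\mathcal{P}}
\def\K{\mathcal{K}}
\def\k{\mathbf{k}}
\def\Ent{\operatorname{Ent}}
\def\Re{\operatorname{Re}}

\title{Chowla's conjecture along diagonal curves modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Chowla's conjecture, of every order, for the residues of powers modulo a prime: if $\lambda$ is the Liouville function and $k$ is fixed, then
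$$\sum_{0<n<p}\lambda(n)\lambda(n^2 \bmod p)\cdots\lambda(n^k \bmod p)=o(p).$$
More generally, we prove an analogue of Elliott's conjecture along a family of curves which contains all the curves $ax^k+by^l=c$ with $|k|\neq|l|$. As applications, we show that $\mu(g^n\bmod p)$ is orthogonal to all bounded multiplicative functions of $n$ when $g$ is a primitive root, and that the largest prime factors of $n, n^2\bmod p,\dots,n^k\bmod p$ are asymptotically independent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative functions along curves modulo a prime}
Chowla's conjecture \cite{Cho} predicts that the values of the Liouville function $\lambda$ at distinct shifts of an integer are uncorrelated, and Elliott's conjecture extends this prediction to bounded multiplicative functions. Following the work of Matom\"aki and Radziwi\l\l\ \cite{MR}, the two-point case was proved with logarithmic averages by Tao \cite{Tao}, and recently with ordinary averages in \cite{OA1}.

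We study the corresponding problem in which the arguments are the coordinates of a point on a curve modulo a prime $p$. Let $\tau(x)\in\{1,\dots,p-1\}$ be the integer representing $x\in\Fx$. The simplest example is the sum
\begin{equation}\label{parabola}
\sum_{x\in\Fx}\lambda(\tau(x))\lambda(\tau(x^2)).
\end{equation}
The distribution of points of curves in boxes and progressions is well understood through the bounds of Weil and Bombieri (see the survey \cite{Shp}), but this information does not detect the parity of the number of prime factors. Character sum estimates do not suffice either. If $\widehat\lambda(\chi)=\sum_x\lambda(\tau(x))\overline\chi(x)$, then (\ref{parabola}) is the average of $\widehat\lambda(\chi)\widehat\lambda(\overline\chi^2)$ over the characters modulo $p$, so square root cancellation in both factors gives only the trivial bound. The same threshold appears in Linnik's problem for the M\"obius function $\mu$, where Matom\"aki and Ter\"av\"ainen \cite{MT} reach the bound $q^{2+\varepsilon}$. We know of no earlier proof that (\ref{parabola}) is $o(p)$, even under the generalized Riemann hypothesis.

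\subsection{Correlations along diagonal curves}
Our first result gives cancellation in (\ref{parabola}) and in all its higher order versions.

\begin{thm}[Chowla's conjecture along monomial curves]\label{chowla}
Let $e_0,\dots,e_m$ be distinct positive integers. As the prime $p$ tends to infinity,
$$\sum_{x\in\Fx}\prod_{j=0}^m\lambda(\tau(a_jx^{e_j}))=o(p)$$
uniformly in $a_0,\dots,a_m\in\Fx$. The same holds with $\mu$ in place of $\lambda$.
\end{thm}

In particular, each of the $2^{m+1}$ sign patterns of $\lambda$ occurs on such a curve with frequency $2^{-m-1}+o(1)$. We deduce Theorem \ref{chowla} from a statement about the following larger class of curves.

\begin{defn}[Diagonal curves]
Let $\k=(k_0,\dots,k_m)$ be a tuple of nonzero integers. A \emph{diagonal curve of type $\k$} is a set
$$\C=\{(y_0,\dots,y_m)\in(\Fx)^{m+1}\colon y_j^{k_j}=a_jy_0^{k_0}+b_j\text{ for }1\leq j\leq m\}$$
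with $a_j\in\Fx$ and $b_j\in\F$. We call $\k$ \emph{admissible} if $k_0\nmid k_j$ for all $1\leq j\leq m$.
\end{defn}

Let $\M$ be the set of multiplicative functions with values in the closed unit disc $\U$, and let $\D$ be the pretentious distance (see Section \ref{notation}).

\begin{thm}[Elliott's conjecture along diagonal curves]\label{elliott}
For every admissible $\k$ and $\delta>0$ there is $T>0$ with the following property. Let $p\geq T$ be a prime, $\C$ a diagonal curve of type $\k$, and $f_0,\dots,f_m\in\M$. If
$$\Bigl|\sum_{(y_0,\dots,y_m)\in\C}\prod_{j=0}^mf_j(\tau(y_j))\Bigr|\geq\delta p,$$
then $\D(f_0,\chi(n)n^{it};p)\leq T$ for some character $\chi$ modulo $p$ and some $|t|\leq T$.
\end{thm}

\begin{coro}[Plane curves]\label{plane}
Let $k,l$ be nonzero integers with $|k|\neq|l|$. Uniformly in $a,b\in\Fx$ and $c\in\F$,
$$\sum_{x,y\in\Fx\colon ax^k+by^l=c}\mu(\tau(x))\mu(\tau(y))=o(p),$$
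and the same holds for $\lambda$.
\end{coro}

This covers the parabolas $y=x^2+c$ and the elliptic curves $y^2=x^3+c$, for example. We give two further applications. Below, $P^+(n)$ is the largest prime factor of $n$, with $P^+(1)=1$, and $\rho$ is Dickman's function.

\begin{thm}[The discrete exponential]\label{dlog}
Uniformly over $f\in\M$, $a\in\Fx$ and primitive roots $g$ modulo $p$,
$$\sum_{n=1}^{p-1}f(n)\mu(\tau(ag^n))=o(p),$$
and the same holds for $\lambda$.
\end{thm}

\begin{thm}[Independence of largest prime factors]\label{dickman}
Let $e_0,\dots,e_m$ be distinct positive integers and $u_0,\dots,u_m\geq1$. Uniformly in $a_0,\dots,a_m\in\Fx$, the number of $x\in\Fx$ such that $P^+(\tau(a_jx^{e_j}))\leq p^{1/u_j}$ for all $j$ is $(\rho(u_0)\cdots\rho(u_m)+o(1))p$.
\end{thm}

All these results follow from Theorem \ref{main}, which bounds a correlation along $\C$ by the mean square of one of the functions in short progressions modulo $p$. The proof of Theorem \ref{main} is the main work of the paper. To estimate the mean square we quote a theorem of Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}, together with the recently established zero-free half-plane for Dirichlet $L$-functions \cite{OA2}, which makes their theorem applicable to every large prime.

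\begin{rem}\label{sharp}
Admissibility cannot be dropped from Theorem \ref{elliott}, even for the hyperbola $y_0y_1=1$. Let $\psi$ be a character modulo $p^2$ with $\psi(1+hp)=e(h/p)$. By the Weil bound for Kloosterman sums,
$$\sum_{xy=1}\psi(\tau(x))\psi(\tau(y))=\sum_{xy=1}e\Bigl(\frac{\tau(x)\tau(y)-1}{p^2}\Bigr)=\Bigl(\int_0^1\!\!\int_0^1e(st)\,ds\,dt+o(1)\Bigr)p,$$
and the integral is nonzero. However, (\ref{primesum}) below shows that $\psi$ does not satisfy the conclusion of Theorem \ref{elliott} for large $p$. We make no claim about $\lambda$ or $\mu$ on the hyperbola.
\end{rem}

\subsection{Organization of the paper}
Sections \ref{bg1} and \ref{bg2} collect the tools we need. In Section \ref{outline} we state Theorem \ref{main} and describe the strategy. Its proof has two parts, which occupy Sections \ref{ortho} and \ref{transfer}. The results of the introduction are derived in Section \ref{apps}, and Section \ref{open} lists some questions.

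\subsection{Definitions and notations}\label{notation}
\begin{itemize}
\item The letters $p$ and $\ell$ denote primes, and $\N=\{1,2,\dots\}$. A rational number whose numerator and denominator are prime to $p$ is also regarded as an element of $\Fx$. Characters of $\Fx$ are identified with Dirichlet characters modulo $p$.
\item We write $e(t)=e^{2\pi it}$, and $\E$ denotes the average over a finite set.
\item $\D(f,g;x)^2=\sum_{\ell\leq x}(1-\Re f(\ell)\overline{g(\ell)})/\ell$.
\item For $f\colon\N\to\U$, a nonzero integer $k$ and $z\in\F$, let
$$f^{[k]}(z)=\sum_{y\in\Fx\colon y^k=z}f(\tau(y)),\qquad\text{so that }|f^{[k]}|\leq|k|.$$
\item For $A\colon\N\to\U$, $u>0$ and $y\in\Fx$, let
$$F_{A,u}(y)=\frac1u\sum_{\substack{n\leq up\\ n\equiv y\bmod p}}A(n),\qquad V(A;u)=\bigl(\E_{y\in\Fx}|F_{A,u}(y)|^2\bigr)^{1/2}.$$
\item $\Ent(X)$ is the Shannon entropy of a random variable $X$ with finitely many values.
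\item Implied constants may depend on $\k$. We put $D=|k_1\cdots k_m|$.
\end{itemize}

\section{Background material for multiplicative functions}\label{bg1}

We use Hal\'asz's theorem in the following form (see \cite{GS}): for $f\in\M$ and $x,T\geq3$,
\begin{equation}\label{halasz}
\frac1x\Bigl|\sum_{n\leq x}f(n)\Bigr|\ll(1+M)e^{-M}+T^{-1/2},\qquad M=\min_{|t|\leq T}\D(f,n^{it};x)^2.
\end{equation}

The next theorem enters only through Lemmas \ref{nonpret} and \ref{variance} and Remark \ref{sharp}. Any constant less than $1$ could replace $7/8$.

\begin{thm}[Zero-free half-plane \cite{OA2}]\label{qrh}
No Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$.
\end{thm}

By the explicit formula \cite[Chapter 19]{Dav}, it follows that $\sum_{\ell\leq X}\chi(\ell)\log\ell\ll X^{7/8}\log^2(pX)$ for every nonprincipal $\chi$ modulo $p$ or $p^2$. Partial summation then gives, for such $\chi$ and $|t|\leq T$,
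\begin{equation}\label{primesum}
\sum_{(\log p)^{16}<\ell\leq p}\chi(\ell)\ell^{-1+it}=O_T(1).
\end{equation}

\begin{lem}\label{nonpret}
Let $f=\lambda$ or $\mu$, and fix $T$. Then $\D(f,\chi(n)n^{it};p)\to\infty$ as $p\to\infty$, uniformly over $\chi$ modulo $p$ and $|t|\leq T$.
\end{lem}

\begin{proof}
For nonprincipal $\chi$, use (\ref{primesum}) and Mertens' theorem. For the principal character, use the classical estimate
$$\Re\sum_{\ell\leq p}\ell^{-1+it}=\log|\zeta(1+1/\log p-it)|+O(1)\geq-O_T(1).\qedhere$$
\end{proof}

\begin{lem}[Variance in short progressions]\label{variance}
Let $H\geq10$ and let $p$ be large in terms of $H$. For every $f\in\M$ there is a character $\chi$ modulo $p$ such that, with an absolute implied constant,
$$\E_{y\in\Fx}|F_{f,H}(y)-c\chi(y)|^2\ll(\log H)^{-1/200},\qquad c=\frac1{H(p-1)}\sum_{n\leq Hp}f(n)\overline\chi(n).$$
\end{lem}

\begin{proof}
This is \cite[Corollary 1.1]{KMT} with $x=Hp$, $Q=p$ and $\varepsilon=(\log H)^{-1/200}$, which is valid when $p$ belongs to a set $\mathcal Q_{x,\varepsilon}$. As described in \cite[Section 3.2]{KMT}, this set contains $p$ if no nonprincipal $L$-function modulo $p$ vanishes in the region
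$$\Re s\geq1-\varepsilon^{-100}\frac{\log\log x}{\log x},\qquad|\operatorname{Im}s|\leq3x.$$
For large $p$ this follows from Theorem \ref{qrh}.
\end{proof}

Finally, we need the orthogonality criterion of K\'atai \cite{Kat} and Bourgain, Sarnak and Ziegler \cite{BSZ}, with the functions allowed to vary.

\begin{lem}\label{katai}
Let $N$ tend to infinity along a sequence, and let $f\in\M$ and $a\colon\N\to\U$ depend on $N$. If $\sum_{n\leq N/\ell'}a(\ell n)\overline{a(\ell'n)}=o(N)$ for all fixed primes $\ell<\ell'$, then $\sum_{n\leq N}f(n)a(n)=o(N)$.
\end{lem}

\begin{proof}
Fix a finite set $\P$ of primes with $L=\sum_{\ell\in\P}1/\ell\geq1$. For large $N$, the Tur\'an--Kubilius inequality gives
$$\sum_{n\leq N}f(n)a(n)=\frac1L\sum_{n\leq N}f(n)\sum_{\ell\in\P,\ \ell\leq N/n}f(\ell)a(\ell n)+O(NL^{-1/2}).$$
By the Cauchy--Schwarz inequality in $n$, the main term is at most $L^{-1}N^{1/2}(NL+o(N))^{1/2}$ in absolute value. Now let $L\to\infty$.
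\end{proof}

\section{Background material for exponential sums and entropy}\label{bg2}

\subsection{Exponential sums on Kummer curves}
We use Bombieri's theorem \cite[Theorem 6]{Bom} as follows. Let $X$ be an affine curve over $\F$, and let $R$ be a polynomial over $\F$ which is nonconstant on every geometrically irreducible component of $X$. Then $\sum_{x\in X(\F)}e(R(x)/p)=O(\sqrt p)$, with a constant depending only on the ambient dimension and the degrees of $X$ and $R$.

\begin{lem}\label{kummer}
Let $|k|\geq2$, and let $\mathcal S$ be a finite set of positive rationals. Suppose that for any distinct $s,s'\in\mathcal S$ there is a prime $\ell\nmid k$ at which the valuation of $s/s'$ is not divisible by $k$. Let $p$ be large in terms of $k$ and $\mathcal S$, let $\kappa\in\Fx$, and put
$$K(w)=\sum_{y\in\Fx\colon y^k=w}e(\kappa y/p).$$
Then for $n\geq1$ and distinct pairs $(s_1,\pi_1),\dots,(s_n,\pi_n)\in\mathcal S\times\F$,
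$$\E_{w\in\F}\prod_{i=1}^nK_i(s_i(w-\pi_i))=O_{k,n}(p^{-1/2}),$$
where each $K_i$ is $K$ or $\overline K$.
\end{lem}

\begin{proof}
We first show that if $\mathcal S'\subseteq\mathcal S$ is nonempty, $\epsilon_s=\pm1$, and $\gamma_s\in\overline{\mathbb F}_p$ satisfy $\gamma_s^k=s$, then
\begin{equation}\label{radicals}
\sum_{s\in\mathcal S'}\epsilon_s\gamma_s\neq0.
\end{equation}
Consider the same sum with complex roots $\gamma_s$. A prime $\ell\nmid k$ is unramified in the field $E$ generated by the $|k|$-th roots of unity. Hence no ratio $s/s'$ with $s\neq s'$ is a $k$-th power in $E$. The Galois group of $E(\gamma_s\colon s\in\mathcal S')$ over $E$ therefore acts on the $\gamma_s$ through distinct characters, and the sum is nonzero. The product of these sums over all choices of roots is an integer polynomial in the numbers $s^{\pm1}$, and so is a nonzero rational number. Its reduction modulo a large prime $p$ is nonzero and equals the corresponding product over $\overline{\mathbb F}_p$. This proves (\ref{radicals}).

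The sum over $w$ in the lemma is the sum of $e(\kappa R/p)$ over the $\F$-points of the curve
$$X\colon\quad y_i^k=s_i(w-\pi_i),\quad y_i\neq0\qquad(1\leq i\leq n),$$
where $R=\sum_i\epsilon_iy_i$ for suitable signs $\epsilon_i$. This curve is a finite unramified cover of the $w$-line with the points $\pi_i$ removed. Put $w=\pi_1+t^{|k|}$. The function field of any geometric component of $X$ embeds in $\overline{\mathbb F}_p((t))$. In this embedding $y_i=\gamma_it^{k/|k|}$ with $\gamma_i^k=s_i$ if $\pi_i=\pi_1$, and $y_i\in\overline{\mathbb F}_p[[t^{|k|}]]$ otherwise. Since $|k|\geq2$, the coefficient of $t^{k/|k|}$ in $R$ is $\sum_{\pi_i=\pi_1}\epsilon_i\gamma_i$, which is nonzero by (\ref{radicals}). Thus $R$ is nonconstant on each component, and Bombieri's theorem applies.
\end{proof}

\subsection{Coefficients of small entropy}
The next lemma plays an entropy bound against a Hoeffding-type inequality. This device was introduced into the subject by Tao \cite{Tao}.

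\begin{lem}\label{entropy}
Let $Z_1,\dots,Z_N$ be $\U$-valued random variables on a finite probability space. Suppose that every nonempty product, taken over distinct indices $i$, of factors $Z_i$ or $\overline{Z_i}$ has expectation at most $2^{-N}$ in absolute value. Then every $\U^N$-valued random vector $c=(c_1,\dots,c_N)$ on the same space satisfies
$$\Bigl|\E\,\frac1N\sum_ic_iZ_i\Bigr|\leq\Bigl(\frac{2(\Ent(c)+\log2)}N\Bigr)^{1/2}.$$
\end{lem}

\begin{proof}
After multiplying $c$ by a constant of modulus one, we may assume that the expectation is nonnegative. For a fixed $z\in\U^N$, put $X_i=\Re(z_iZ_i)$ and $W_z=\sum_iX_i$. Every nonempty product of distinct $X_i$ has expectation at most $2^{-N}$ in absolute value. For $\theta>0$, convexity gives $e^{\theta X_i}\leq\cosh\theta\,(1+X_i\tanh\theta)$. Multiplying these inequalities and expanding, we get
$$\E\,e^{\theta W_z}\leq2(\cosh\theta)^N\leq2e^{\theta^2N/2}.$$
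Let $\nu$ be the law of $c$. Then
$$\E\bigl[\nu(c)e^{\theta W_c}\bigr]\leq\sum_z\nu(z)\,\E\,e^{\theta W_z}\leq2e^{\theta^2N/2}.$$
Jensen's inequality yields $\theta\,\E W_c\leq\Ent(c)+\log2+\theta^2N/2$. It remains to optimize in $\theta$.
\end{proof}

\section{The main correlation theorem}\label{outline}

\subsection{Statement of the main theorem}
Here and in Section \ref{transfer}, $p$ runs through a sequence of primes tending to infinity, and all objects may depend on $p$.

\begin{defn}[Local multiplicativity]
A family of functions $A=A_p\colon\N\to\U$ is \emph{locally multiplicative} if, for each prime $\ell$ and all large $p$, there is $\omega_p(\ell)\in\U$ such that $A(\ell n)=\omega_p(\ell)A(n)$ whenever $\ell\nmid n$.
\end{defn}

Every family in $\M$ is locally multiplicative.

\begin{thm}[Control by short progressions]\label{main}
Let $\k$ be admissible, let $\C$ be a diagonal curve of type $\k$, let $f_1,\dots,f_m\in\M$, and let $A$ be locally multiplicative. For every fixed $H\geq1$,
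$$\limsup_p\frac1p\Bigl|\sum_{(y_0,\dots,y_m)\in\C}A(\tau(y_0))\prod_{j=1}^mf_j(\tau(y_j))\Bigr|\leq D\limsup_pV(A;H).$$
\end{thm}

\subsection{Outline of the proof}
Consider (\ref{parabola}), and put $\Phi(y)=\lambda(\tau(y^2))$. The first part of the proof shows that, for every fixed positive rational $r$,
\begin{equation}\label{star}
\max_{\kappa\in\Fx}\bigl|\E_{y\in\Fx}\Phi(ry)\overline{\Phi(y)}e(\kappa y/p)\bigr|\to0.
\end{equation}
In the variable $w=y^2$, this is a correlation of $\lambda(\tau(r^2w))\lambda(\tau(w))$ with the phase $e(\kappa\sqrt w/p)$. We examine both functions at the points $sw$, where $s$ runs over the products of subsets of a fixed large set of primes. By multiplicativity, most values of $\lambda$ at these points are determined by a small proportion of the values, so together they have small entropy. The phases, on the other hand, behave independently, because the numbers $\sqrt s$ are linearly independent. Lemma \ref{entropy} then gives (\ref{star}).

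In the second part, we project $F_{A,u}$ to the space spanned by the dilates of $\Phi$. By (\ref{star}), the vectors in this space do not notice the size of $\tau(y)$ or its divisibility by small primes. We deduce that the norm of the projection does not depend on $u$. Taking $u=1$ and $u=H$ proves the theorem.

\section{Orthogonality to additive characters}\label{ortho}

\begin{prop}\label{key}
Let $\k$ be admissible. As $p\to\infty$,
$$\E_{y\in\Fx}\,e(\kappa y/p)\prod_{j=1}^mf_j^{[k_j]}(a_jy^{k_0}+b_j)=o(1)$$
uniformly in $f_j\in\M$, $\kappa,a_j\in\Fx$ and $b_j\in\F$.
\end{prop}

\begin{proof}
The case $m=0$ is trivial, so let $m\geq1$. Then $|k_0|\geq2$. Let $K$ be the function in Lemma \ref{kummer} with $k=k_0$, and put
$$\beta_j=-b_j/a_j,\qquad G_j(w)=f_j^{[k_j]}(a_j(w-\beta_j)),\qquad G=G_1\cdots G_m.$$
We must bound $I=\E_{w\in\F}G(w)K(w)$. Fix an integer $P>|k_0|$. We will show that $I\ll((\log P)/P)^{1/2}$ once $p$ is large in terms of $P$ and $\k$, which suffices.

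\medskip
\textbf{Step 1: a finite set of affine maps.}
Choose disjoint finite sets $\P_1,\dots,\P_m$ of primes larger than $P$, independently of $p$, with
$$L_j=\sum_{\ell\in\P_j}\frac1\ell\geq P.$$
Let $\P$ be their union. For $S\subseteq\P$, put
$$s_S=\prod_{j=1}^m\ \prod_{\ell\in S\cap\P_j}\ell^{k_j}.$$
If $S\neq S'$, then at a prime in their symmetric difference the valuation of $s_S/s_{S'}$ is $\pm k_j$ for some $j$. By admissibility, the numbers $s_S$ satisfy the hypothesis of Lemma \ref{kummer}.

Let $B\subseteq\F$ consist of $0$ and all the elements $\beta_j/s_S$. The $t$-fold sumset $tB$ has at most $(t+1)^{|B|}$ elements, so $|(t+1)B|\leq2|tB|$ for some $t=O_P(1)$. Put $\Pi=tB$. Then
$$|\Pi|=O_P(1)\qquad\text{and}\qquad|\Pi+B|\leq2|\Pi|.$$
Let $\mathcal V$ be the set of pairs $v=(S,\pi)$ with $S\subseteq\P$ and $\pi\in\Pi$. Its cardinality $N$ satisfies $P\leq N=O_P(1)$. Write $w_v=s_S(w-\pi)$. Each map $w\mapsto w_v$ permutes $\F$, so
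\begin{equation}\label{I}
I=\E_{w\in\F}\frac1N\sum_{v\in\mathcal V}G(w_v)K(w_v).
\end{equation}

\medskip
\textbf{Step 2: removing one prime factor.}
Choose $f_j^\flat\colon\N\to\U$ taking $O(P^2)$ values, with $|f_j^\flat-f_j|\leq1/P$. For $\ell\in\P_j$ and $z\in\F$, let
$$\phi_\ell(z)=\sum_{\substack{y\in\Fx\colon y^{k_j}=z\\ \tau(y)<p/\ell}}f_j^\flat(\tau(y)),$$
and for $S\subseteq\P$, let
$$G_{j,S}(w)=\frac2{L_j}\sum_{\ell\in S\cap\P_j}f_j(\ell)\,\phi_\ell\bigl(a_j(w-\beta_j)\ell^{-k_j}\bigr).$$
We have $\tau(y)<p/\ell$ exactly when $\ell\mid\tau(\ell y)$, and in that case $\tau(\ell y)=\ell\tau(y)$. Substituting $y'=\ell y$, we obtain
$$G_{j,S}(w)=\sum_{y'\colon y'^{k_j}=a_j(w-\beta_j)}\ \frac2{L_j}\sum_{\substack{\ell\in S\cap\P_j\\ \ell\mid\tau(y')}}f_j(\ell)f_j^\flat(\tau(y')/\ell).$$
For $\ell\mid n$ we have $f_j(\ell)f_j^\flat(n/\ell)=f_j(n)+O(1/P)+O(1_{\ell^2\mid n})$. Choose $S\subseteq\P$ and $0<n<p$ uniformly at random. As $p\to\infty$, the events $\{\ell\in S,\ \ell\mid n\}$ become independent, with probabilities $1/(2\ell)$. So the random variable
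$$\frac2{L_j}\,\#\{\ell\in S\cap\P_j\colon\ell\mid n\}$$
has mean $1+o(1)$ and variance at most $2/L_j+o(1)$. It follows that $\E_S\E_w|G_j(w)-G_{j,S}(w)|\ll P^{-1/2}$.

Let $\widetilde G_{j,S}(w)$ be the point of the disc $\{|z|\leq|k_j|\}$ nearest to $G_{j,S}(w)$. It is at least as close to $G_j(w)$ as $G_{j,S}(w)$ is. For $v=(S,\pi)$, put
$$c_v(w)=\frac1D\prod_{j=1}^m\widetilde G_{j,S}(w_v)\in\U.$$
By (\ref{I}),
\begin{equation}\label{I2}
I=D\,\E_{w\in\F}\frac1N\sum_{v\in\mathcal V}c_v(w)K(w_v)+O(P^{-1/2}).
\end{equation}

\medskip
\textbf{Step 3: the entropy of the coefficients.}
Let $Y_j(z)=(\phi_\ell(z))_{\ell\in\P_j}$.

\smallskip
\textbf{Claim.} If $z$ is uniform on $\F$, then $\Ent(Y_j(z))\ll(\log P)/P$.

\smallskip
Split $\Fx$ into at most $|k_j|$ classes, on each of which $y\mapsto y^{k_j}$ is injective. Fix a class. If it contains an element $y$ with $y^{k_j}=z$ and $\tau(y)<p/P$, put
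$$(M,\xi)=\bigl(\lfloor p/\tau(y)\rfloor,\ f_j^\flat(\tau(y))\bigr).$$
Otherwise put $(M,\xi)=(0,0)$. For $\ell\in\P_j$, the inequality $\tau(y)<p/\ell$ is equivalent to $\lfloor p/\tau(y)\rfloor\geq\ell$. So the pairs $(M,\xi)$ of the various classes determine $Y_j(z)$.

Either $M=0$ or $M\geq P$, and the event $M\geq t$ has probability at most $1/t$. Consider the probability distribution with mass $1-1/P$ at $0$ and mass $1/(t(t+1))$ at each integer $t\geq P$. Gibbs' inequality for this distribution gives
$$\Ent(M)\leq-\log(1-1/P)+\E\bigl[1_{M\geq P}\log(M(M+1))\bigr]\ll\frac{\log P}P.$$
The conditional entropy of $\xi$ given $M$ is also $O((\log P)/P)$, since $\xi$ takes $O(P^2)$ values and vanishes when $M=0$. This proves the claim.

\smallskip
For $v=(S,\pi)$ and $\ell\in S\cap\P_j$, we have
$$a_j(w_v-\beta_j)\ell^{-k_j}=a_js_{S\setminus\{\ell\}}\Bigl(w-\pi-\frac{\beta_j}{s_S}\Bigr).$$
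Hence the whole vector $c(w)=(c_v(w))_{v\in\mathcal V}$ is determined by the variables
$$Y_j\bigl(a_js_{S'}(w-\pi')\bigr),\qquad1\leq j\leq m,\quad S'\subseteq\P,\quad\pi'\in\Pi+B.$$
There are at most $2mN$ of them, and each argument is uniform on $\F$ when $w$ is. By the claim and subadditivity, $\Ent(c(w))\ll N(\log P)/P$.

\medskip
\textbf{Step 4: completion of the proof.}
Since $N=O_P(1)$, Lemma \ref{kummer} shows that the variables $Z_v=K(w_v)/|k_0|$ satisfy the hypothesis of Lemma \ref{entropy} for large $p$. That lemma, Step 3 and (\ref{I2}) give
$$I\ll\Bigl(\frac{\log P}P+\frac1N\Bigr)^{1/2}+P^{-1/2}\ll\Bigl(\frac{\log P}P\Bigr)^{1/2}.\qedhere$$
\end{proof}

\section{Proof of the main correlation theorem}\label{transfer}

The next proposition rests on a Hilbert space version of Elliott's dual Tur\'an--Kubilius inequality \cite{Ell}. The last step of its proof is close in spirit to the isotopy argument of Tao and Ter\"av\"ainen \cite{TT}.

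\begin{prop}[Transference]\label{trans}
Let $A$ be locally multiplicative, and let $\Phi\colon\Fx\to\U$ satisfy (\ref{star}) for every positive rational $r$. For every fixed $H\geq1$,
$$\limsup_p\bigl|\E_{y\in\Fx}A(\tau(y))\overline{\Phi(y)}\bigr|\leq\limsup_pV(A;H).$$
\end{prop}

\begin{proof}
Fix a nonprincipal ultrafilter on our sequence of primes along which the left side attains its upper limit. Limits in $p$ will be taken along it. On the uniformly bounded families $\varphi=(\varphi_p\colon\Fx\to\mathbb C)$, define
$$\langle\varphi,\varphi'\rangle=\lim_p\E_y\varphi_p(y)\overline{\varphi'_p(y)},$$
and let $\mathcal H$ be the resulting Hilbert space. The operators $T_r\varphi(y)=\varphi(ry)$, for positive rational $r$, form a group of unitary operators on $\mathcal H$.

Let $\K_0$ be the linear span of the families $T_r\Phi$, let $\K$ be its closure, and let $Q$ be the orthogonal projection to $\K$. Then $Q$ commutes with every $T_r$. Write
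$$F_u=F_{A,u},\qquad v_u=QF_u,\qquad\sigma(u)=\|v_u\|,\qquad\omega(\ell)=\lim_p\omega_p(\ell).$$
Since $F_1=A\circ\tau$ and $\Phi\in\K$, the left side of the desired inequality is at most $\sigma(1)$. The right side is at least $\|F_H\|\geq\sigma(H)$. So it is enough to prove that $\sigma(1)=\sigma(H)$.

We may also assume that
\begin{equation}\label{omega}
\sum_\ell\frac{1-|\omega(\ell)|}\ell<\infty.
\end{equation}
Indeed, for fixed $X$ and large $p$, the value $|A(n)|$ is at most the product of $|\omega_p(\ell)|$ over the primes $\ell\leq X$ which divide $n$ exactly once. Therefore
$$\lim_p\E_y|A(\tau(y))|\leq\prod_{\ell\leq X}\Bigl(1-(1-|\omega(\ell)|)\frac{\ell-1}{\ell^2}\Bigr).$$
If (\ref{omega}) fails, this product tends to $0$ as $X\to\infty$, and the proposition is trivial.

\medskip
\textbf{Step 1: size and divisibility conditions on $\K$.}
For $u>0$ and $d\in\N$, let
$$N_{u,d}(y)=\frac1u\,\#\{n\leq up\colon n\equiv y\bmod p,\ d\mid n\}.$$
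Then $N_{u,d}(y)=\psi(\tau(y/d)/p)$, where $\psi(t)=u^{-1}\#\{j\geq0\colon t+j\leq u/d\}$ is a step function on $(0,1)$ with integral $1/d$. In particular $\langle N_{u,d},1\rangle=1/d$. We claim that
\begin{equation}\label{indep}
\langle N_{u,d}\,g,g'\rangle=\frac1d\langle g,g'\rangle\qquad\text{for all }g,g'\in\K_0.
\end{equation}
By linearity, we may take $g=T_r\Phi$ and $g'=T_{r'}\Phi$. Approximate $\psi$ in $L^1(0,1)$ by trigonometric polynomials with constant term $1/d$. As the points $\tau(y/d)/p$ are equidistributed, it is enough to treat a single frequency $h\neq0$. Its contribution vanishes by (\ref{star}), applied with the ratio $r/r'$ and $\kappa=h/(dr')$. This proves (\ref{indep}).

Suppose that $|\varphi|\leq N$ pointwise, where $N$ is a real linear combination of the functions $N_{u,d}$. For $g\in\K_0$, the Cauchy--Schwarz inequality and (\ref{indep}) give
$$|\langle\varphi,g\rangle|\leq\langle N,1\rangle^{1/2}\langle Ng,g\rangle^{1/2}=\langle N,1\rangle\|g\|.$$
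Thus
\begin{equation}\label{dom}
\|Q\varphi\|\leq\langle N,1\rangle.
\end{equation}
Since $|F_u|\leq N_{u,1}$, we get $\sigma(u)\leq1$. For $u<u'$ we have $|u'F_{u'}-uF_u|\leq u'N_{u',1}-uN_{u,1}$, so $\|u'v_{u'}-uv_u\|\leq u'-u$. Hence
\begin{equation}\label{lip}
|\sigma(u')-\sigma(u)|\leq2(1-u/u')\leq2\log(u'/u).
\end{equation}

\medskip
\textbf{Step 2: a dual Tur\'an--Kubilius inequality.}
We show that for every $u>0$,
\begin{equation}\label{dual}
\sum_\ell\frac1\ell\bigl\|\omega(\ell)T_{1/\ell}v_{u/\ell}-v_u\bigr\|^2\leq4.
\end{equation}
Take $g_\ell\in\K_0$ for finitely many primes $\ell$, put $\Gamma=(\sum_\ell\|g_\ell\|^2/\ell)^{1/2}$, and consider
$$Z=\lim_p\E_{y\in\Fx}\frac1u\sum_{\substack{n\leq up\\ n\equiv y\bmod p}}A(n)\sum_\ell\Bigl(1_{\ell\mid n}-\frac1\ell\Bigr)\overline{g_\ell(y)}.$$
Apply the Cauchy--Schwarz inequality in the pair $(y,n)$ and expand the square. By (\ref{indep}), the terms with $\ell\neq\ell'$ vanish, and the term with $\ell=\ell'$ equals $(\ell^{-1}-\ell^{-2})\|g_\ell\|^2$. So $|Z|\leq\Gamma$.

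On the other hand, local multiplicativity gives
$$\frac1u\sum_{\substack{n\leq up,\ \ell\mid n\\ n\equiv y\bmod p}}A(n)=\frac{\omega_p(\ell)}\ell F_{u/\ell}(y/\ell)+R_\ell(y),\qquad|R_\ell|\leq2N_{u,\ell^2}.$$
By (\ref{dom}), $\|QR_\ell\|\leq2/\ell^2$. Since $\sum_\ell\ell^{-3}<1/4$, we conclude that
$$\Bigl|\sum_\ell\frac1\ell\bigl\langle\omega(\ell)T_{1/\ell}v_{u/\ell}-v_u,\ g_\ell\bigr\rangle\Bigr|\leq\Gamma+2\sum_\ell\frac{\|g_\ell\|}{\ell^2}\leq2\Gamma.$$
By continuity this holds for $g_\ell\in\K$. Choosing $g_\ell=\omega(\ell)T_{1/\ell}v_{u/\ell}-v_u$ proves (\ref{dual}).

\medskip
\textbf{Step 3: the function $\sigma$ is constant.}
By (\ref{omega}) and (\ref{dual}), the sum $\sum_\ell|\sigma(u/\ell)-\sigma(u)|^2/\ell$ is finite for each $u$. The Cauchy--Schwarz inequality and Mertens' theorem then give
$$\sigma(u)=\lim_{X\to\infty}\frac1{\log\log X}\sum_{\ell\leq X}\frac{\sigma(u/\ell)}\ell.$$
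By (\ref{lip}), the function $s\mapsto\sigma(ue^{-s})$ is Lipschitz, and it is bounded. We may therefore use the prime number theorem on the intervals $e^s<\ell\leq e^{s+\eta}$ and let $\eta\to0$. This gives
$$\sigma(u)=\lim_{X\to\infty}\frac1{\log\log X}\int_1^{\log X}\sigma(ue^{-s})\frac{ds}s.$$
Changing $u$ amounts to translating $s$ by a constant, which changes the integral by a bounded amount. Hence $\sigma(1)=\sigma(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\Phi\colon\Fx\to\U$ by
$$\overline{\Phi(y)}=\frac1D\prod_{j=1}^mf_j^{[k_j]}(a_jy^{k_0}+b_j).$$
The sum in the theorem equals $D\sum_yA(\tau(y))\overline{\Phi(y)}$. For fixed $r$, the function $D^2\Phi(ry)\overline{\Phi(y)}$ is a product of the kind treated in Proposition \ref{key}, for the admissible type $(k_0,k_1,\dots,k_m,k_1,\dots,k_m)$. So $\Phi$ satisfies (\ref{star}), and Proposition \ref{trans} applies.
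\end{proof}

\section{Proofs of the applications}\label{apps}

\subsection{Diagonal curves}

\begin{proof}[Proof of Theorem \ref{elliott}]
If the theorem fails, there is a sequence of primes $p\to\infty$, with corresponding curves and functions, for which the sum is at least $\delta p$ in absolute value and
$$\min_{\chi\bmod p}\ \min_{|t|\leq T}\D(f_0,\chi(n)n^{it};p)\to\infty\qquad\text{for every fixed }T.$$
Fix $H\geq10$. By (\ref{halasz}), $\sum_{n\leq Hp}f_0(n)\overline\chi(n)=o(p)$ uniformly in $\chi$. Lemma \ref{variance} gives $\limsup_pV(f_0;H)\ll(\log H)^{-1/400}$, and so Theorem \ref{main} gives $\delta\ll(\log H)^{-1/400}$. This is false for large $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
By symmetry, assume that $|k|>|l|$. The equation defines a diagonal curve of the admissible type $(k,l)$. Apply Theorem \ref{elliott} and Lemma \ref{nonpret}.
\end{proof}

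\subsection{Monomial curves}
A monomial curve is a part of a diagonal curve, and it can be cut out by characters.

\begin{lem}\label{mono}
Let $e_0<\dots<e_m$ be positive integers, and put $k_j=e_0\cdots e_m/e_j$. Then $\k$ is admissible. For any $a_0,\dots,a_m\in\Fx$ there is a diagonal curve $\C$ of type $\k$ such that all functions $h_0,\dots,h_m\colon\Fx\to\mathbb C$ satisfy
$$\Bigl|\sum_{x\in\Fx}\prod_{j=0}^mh_j(a_jx^{e_j})\Bigr|\leq e_0\max_{\chi_0,\dots,\chi_m}\Bigl|\sum_{(y_0,\dots,y_m)\in\C}\prod_{j=0}^m(h_j\chi_j)(y_j)\Bigr|,$$
where the $\chi_j$ run over the characters of $\Fx$.
\end{lem}

\begin{proof}
For $j\geq1$, the ratio $k_j/k_0=e_0/e_j$ is not an integer, so $\k$ is admissible. Let $G$ be the subgroup of $(\Fx)^{m+1}$ defined by $z_0^{k_0}=\dots=z_m^{k_m}$, and let $\C=(a_0,\dots,a_m)G$. The homomorphism $x\mapsto(x^{e_0},\dots,x^{e_m})$ has a kernel of order at most $e_0$, and its image $G_0$ lies in $G$. The indicator function of $G_0$ on $G$ is an average of characters of $G$. Each of these extends to a character $\prod_j\chi_j(z_j)$ of $(\Fx)^{m+1}$, and the inequality follows.
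\end{proof}

\begin{proof}[Proof of Theorem \ref{chowla}]
Order the exponents increasingly, and let $f=\lambda$ or $\mu$. Lemma \ref{nonpret} also holds for $f\chi$, uniformly in $\chi$ modulo $p$. So Lemma \ref{mono} and Theorem \ref{elliott} give
\begin{equation}\label{twisted}
\sum_{x\in\Fx}\prod_{j=0}^m(f\chi_j)(\tau(a_jx^{e_j}))=o(p)
\end{equation}
uniformly in the $a_j$ and in the characters $\chi_j$ modulo $p$. Take all $\chi_j$ principal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dickman}]
Order the exponents increasingly. Let $f_j\in\M$ be the indicator function of the integers $n$ with $P^+(n)\leq p^{1/u_j}$, and put $A=f_0-\rho(u_0)$. For each fixed $\ell$ and large $p$ we have $A(\ell n)=A(n)$, so $A$ is locally multiplicative.

Fix an integer $H\geq10$. By Dickman's theorem, the mean of $F_{f_0,H}$ is $\rho(u_0)+o(1)$, and $\rho(u_0)>0$. A nonprincipal character has mean zero. So if $H$ is large, the character in Lemma \ref{variance} must be principal, and then $c=\rho(u_0)+o(1)$. Since $F_{A,H}=F_{f_0,H}-\rho(u_0)$, we get
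$$\limsup_pV(A;H)\ll(\log H)^{-1/400}.$$
For every character $\chi$ modulo $p$, the function $A\chi$ is locally multiplicative and $V(A\chi;H)=V(A;H)$. Apply Lemma \ref{mono} and Theorem \ref{main}, and let $H\to\infty$. We obtain
$$\sum_{x\in\Fx}\prod_{j=0}^mf_j(\tau(a_jx^{e_j}))=\rho(u_0)\sum_{x\in\Fx}\prod_{j=1}^mf_j(\tau(a_jx^{e_j}))+o(p).$$
This is also valid for $m=0$, so the theorem follows by induction on $m$.
\end{proof}

\subsection{The discrete exponential}

\begin{proof}[Proof of Theorem \ref{dlog}]
Let $h=\mu$ or $\lambda$, and let $N=p-1$. By Lemma \ref{katai}, it is enough to show that for fixed primes $\ell<\ell'$,
$$\sum_{n=1}^N1_{[0,1/\ell']}(n/N)\,h(\tau(ag^{\ell n}))\,h(\tau(ag^{\ell'n}))=o(p).$$
Approximate the indicator function in $L^1(0,1)$ by trigonometric polynomials, and put $x=g^n$. Each function $e(jn/N)$ is a character $\chi(x)$ of $\Fx$. So it is enough to prove, uniformly in $\chi$, that
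$$\sum_{x\in\Fx}\chi(x)\,h(\tau(ax^\ell))\,h(\tau(ax^{\ell'}))=o(p).$$
Choose integers $r,r'$ with $r\ell+r'\ell'=1$. Then $\chi(x)$ is a constant of modulus one times $\chi^r(ax^\ell)\chi^{r'}(ax^{\ell'})$, and the bound follows from (\ref{twisted}).
\end{proof}

\section{Open questions}\label{open}

In the proof of Proposition \ref{key}, multiplying a coordinate by a prime acts on the variable $w$ by an affine map. This is what confines the method to diagonal curves. It does not apply to $y=x^3+x$, and the circle $x^2+y^2=1$ is diagonal but not of admissible type.

\begin{ques}
Is $\sum\lambda(\tau(x))\lambda(\tau(y))=o(p)$ along every absolutely irreducible plane curve over $\F$ of fixed degree at least $2$?
\end{ques}

The limiting argument in Section \ref{transfer} gives no rate of convergence.

\begin{ques}
Is the sum in Theorem \ref{chowla} $O(p/(\log p)^c)$ for some $c>0$?
\end{ques}

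\end{document}
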